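\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}

\title{The defect of the tau bound for sums of torus links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the smooth slice genus of the connected sum of a torus link $T_{d,d}$ or $T_{d,2d}$ with any number of negative torus links $T^*_{m,km}$, under a numerical condition saying that the positive summand dominates. We prove that it exceeds the bound given by $\tau$ by exactly the amount by which the ECH capacities obstruct the corresponding symplectic packing of ellipsoids. We deduce a version of the Thom conjecture for surfaces with prescribed singular points, and we show that $\nu^+$ gives the slice genus of the associated sums of torus knots up to a bounded error.
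\end{abstract}

\section{Introduction}
The slice genus $g_4(L)$ of an oriented link $L\subset S^3$ is the smallest genus of a smooth, compact, connected, oriented surface in $D^4$ bounded by $L$. For torus knots it was found in 1993 by Kronheimer and Mrowka \cite{KM1}, and the minimizing surface is a complex curve. Ozsv\'ath and Szab\'o \cite{OS} gave another proof with their invariant $\tau$. Cavallo \cite{Cavallo} extended $\tau$ to links by means of grid homology and obtained
\begin{equation}
 \label{bound}
 \tau(L)+1-|L|\leq g_4(L)\:,
\end{equation}
where $|L|$ is the number of components. Equality holds for positive torus links.

When torus links of both signs are summed there may be no complex curve to use. Inequality \eqref{bound} can then be strict, and the slice genus is not known in general, even for two summands. Baader \cite{Baader} determined it for two summands up to a constant factor. Exact values in special cases are due to Feller \cite{Feller}, Livingston and Van Cott \cite{LVC}, and Feller and Park \cite{FP}. Borodzik and Livingston \cite{BL2} and Bodn\'ar, Celoria and Golla \cite{BCG} found stronger lower bounds in terms of semigroups. In this paper we compute the difference between the two sides of \eqref{bound} for a family of links with arbitrarily many summands, on which this difference is unbounded.

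We write $L^*$ for the mirror of $L$. Fix $l\in\{1,2\}$ and positive integers $d,m_1,\dots,m_n,k_1,\dots,k_n$, and put
\[
 L=T_{d,ld}\,\#\,T^*_{m_1,k_1m_1}\,\#\cdots\#\,T^*_{m_n,k_nm_n}\:,\qquad v=ld^2-\sum_{i=1}^nk_im_i^2\:.
\]
Each negative summand is attached to any component of $T_{d,ld}$. Let $c_0(p,q)\leq c_1(p,q)\leq\dots$ be the numbers $ap+bq$ with $a,b\in\Z_{\geq0}$, listed with repetitions. These are the ECH capacities of the ellipsoid $E(p,q)$, introduced by Hutchings \cite{Hutchings}. We define
\[
 \Delta=\sup_{j_1,\dots,j_n\geq0}\left(\sum_{i=1}^nc_{j_i}(m_i,k_im_i)-c_{j_1+\dots+j_n}(d,ld)\right)\geq0
\]
and
\begin{equation}
 \label{genus}
 g=\frac{(d-1)(ld-2)}2-\sum_{i=1}^n\frac{k_im_i(m_i-1)}2+\Delta\:.
\end{equation}

\begin{teo}
 \label{teo:main}
 Suppose that $v>0$. Then $\Delta$ is finite and $g_4(L)\geq g$. If moreover $g\leq v+1$ then
 \[ g_4(L)=g=\tau(L)+1-|L|+\Delta\:. \]
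\end{teo}

By work of McDuff \cite{McDuff}, $\Delta$ vanishes exactly when the open ellipsoids $E(m_i,k_im_i)$ embed symplectically and disjointly in $E(d,ld)$. So in this range \eqref{bound} is sharp if and only if the packing exists. Otherwise the size of the symplectic obstruction is a smooth invariant of $L$. The condition $g\leq v+1$ is mild.

\begin{prop}
 \label{prop:condition}
 Suppose that $v>0$. Then $g\leq v+1$ holds whenever $k_1+\dots+k_n\leq11-2l$. For arbitrary $k_i$ it holds after multiplying $d,m_1,\dots,m_n$ by any sufficiently large integer.
\end{prop}

Since $d^2\neq2m^2$ for all positive integers, we obtain a complete answer for one two-parameter family.

\begin{cor}
 \label{cor:two}
 For all $d,m\geq1$ the slice genus of $T_{d,d}\#T^*_{m,2m}$ is
 \[
 \begin{aligned}
  &\tfrac12(d-1)(d-2)-m(m-1)+\max_j\big(c_j(m,2m)-c_j(d,d)\big)&&\text{if }d^2>2m^2,\\
  &(m-1)^2-\tfrac12d(d-1)+\max_j\big(c_j(d,d)-c_j(m,2m)\big)&&\text{if }d^2<2m^2.
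 \end{aligned}
 \]
\end{cor}

The same surfaces extend the Thom conjecture \cite{KM2} to singular surfaces. Note that $T_{m,m}$ is the link of an ordinary $m$-fold point. Heegaard Floer obstructions to surfaces with prescribed singular points were given in \cite{BL1,BHL}. Here we find the exact minimum.

\begin{teo}
 \label{teo:thom}
 Take $l=1$ and suppose that $v>0$ and $g\leq v+1$. Consider the closed, connected, oriented surfaces mapped to $\CP^2$ with degree $d$ which are smoothly embedded except at $n$ points, where the image is the cone on $T_{m_i,k_im_i}$. Their minimal genus is $g$. It is attained by a surface that meets a line in exactly $d$ points.
\end{teo}

Finally we turn to knots and to the bound $\nu^+\leq g_4$ of Hom and Wu \cite{HW}.

\begin{prop}
 \label{prop:knots}
 Suppose that $v>0$ and put
 \[ K_t=T_{td,\,ltd+1}\,\#\,T^*_{tm_1,\,tk_1m_1-1}\,\#\cdots\#\,T^*_{tm_n,\,tk_nm_n-1}\:. \]
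 There is a constant $c$ such that, for all large $t$,
 \[ \tau(K_t)+t\Delta-c\leq\nu^+(K_t)\leq g_4(K_t)\leq\tau(K_t)+t\Delta\:. \]
\end{prop}

The closest earlier result is due to B.-H. Li and T.-J. Li \cite[Theorem B]{LiLi}. Under the same numerical condition they found the minimal genus of a class of positive square in a blow-up of $\CP^2$. Our lower bound is their argument. Their surfaces are images of symplectic ones under a diffeomorphism, with no control on how often they meet the exceptional spheres, so they do not give surfaces in $D^4$ with a prescribed boundary. The case $\Delta=0$ of our construction follows from known results on holomorphic curves \cite{Taubes,Biran,MO}.

What is new is the construction for $\Delta>0$. There a holomorphic curve is forced to contain multiples of exceptional spheres. We replace each multiple with distinct spheres through one point, whose link is the mirror of a torus link. We create the opposite singular point on the rest of the surface and cancel the two, in the manner of Fox and Milnor \cite{FoxMilnor}.

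The method needs the resolution of each singular point to contain no curve of square less than $-2$. We do not obtain the slice genus for general torus links $T_{p,q}$, and for knots our answer has a bounded error.

The paper is organized as follows. In Section \ref{section:surface} we translate the problem to a rational surface and recall what we need about holomorphic curves. In Section \ref{section:defect} we interpret $\Delta$ in homology and we reduce it to zero by a sequence of reflections. In Section \ref{section:cobordism} we build the surfaces and prove Theorem \ref{teo:main}. The other statements are proved in Section \ref{section:application}.

\section{The rational surface}
\label{section:surface}
\subsection{The divisor}
Take a point of $\CP^2$ with local coordinates $(x,y)$. We blow it up, and then we blow up $k-1$ more times at the point where the proper transform of $\{y=0\}$ meets the newest exceptional curve. We call the result a \emph{cluster of length $k$}. It is a chain of spheres $C_1,\dots,C_{k-1},G$ with $C_i^2=-2$ and $G^2=-1$. The usual exceptional classes are $E_i=C_i+\dots+C_{k-1}+G$. Their sum $V=E_1+\dots+E_k$ satisfies $V\cdot C_i=0$ and $V\cdot G=-1$.

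The germ $\prod_{a=1}^m(y-ax^k)=0$ has link $T_{m,km}$. Its proper transform consists of $m$ disks which are transverse to $G$ and miss the $C_i$.

Let $X$ be obtained from $\CP^2$ by making the following disjoint clusters.
\begin{enumerate}[i)]
 \item In the affine plane, $n$ \emph{main} clusters of lengths $k_1,\dots,k_n$.
 \item In the affine plane, $ld$ \emph{spare} clusters of each length $r\in\{1,2,k_1,\dots,k_n\}$.
 \item If $l=2$, a cluster of length $2$ at $[0:1:0]$ along the line at infinity.
\end{enumerate}
Let $D_\infty$ be the total transform of the line at infinity. Let $D$ be the union of $D_\infty$, all the clusters and, if $l=2$, a generic line. The components of $D$ are spheres of square $1$, $-1$ or $-2$, and one of them represents the class $H$ of a line. The $(-2)$-curves form disjoint chains, one in each cluster of length at least $2$. The curve $\prod_{a=1}^d(y-ax^l)=0$ has link $T_{d,ld}$ at infinity, and its closure meets a single component of $D_\infty$, transversally in $d$ points.

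Write $V^{(i)}$ for the class $V$ of the $i$-th main cluster and $V^{(\infty)}$ for that of the cluster at infinity. We put
\[
 A=dH-\sum_im_iV^{(i)}\quad\text{if }l=1,\qquad A=2dH-dV^{(\infty)}-\sum_im_iV^{(i)}\quad\text{if }l=2.
\]
Then $A^2=v$. From now on we assume $v>0$.

\subsection{Surfaces and links}
\label{subsection:links}
Removing open regular neighbourhoods of $D_\infty$ and of the affine clusters from $X$ leaves a $4$-ball with some smaller balls deleted. We denote it by $X_0$. We say that a surface is \emph{positive} if it meets $D$ transversally and positively, away from the double points of $D$.

Consider a positive closed surface in the class $A-\sum\delta_jV_j$, where the $V_j$ belong to distinct spare clusters of lengths $r_j$. Near $D_\infty$ and the clusters it is isotopic to the model curves above. So it meets the outer boundary of $X_0$ in $T_{d,ld}$, the spheres around the main clusters in the links $T_{m_i,k_im_i}$, and the spheres around those spare clusters in the links $T_{\delta_j,r_j\delta_j}$. It misses the other boundary spheres.

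By a \emph{cobordism} we mean a connected oriented surface in $D^4$ minus $n$ balls, which meets the outer sphere in $T_{d,ld}$ and the $i$-th inner sphere in $T_{m_i,k_im_i}$.

\begin{lemma}
 \label{lemma:links}
 The minimal genus of a cobordism is $g_4(L)$. A cobordism gives a closed, connected, embedded surface in $X$ of the same genus in the class $A$.
\end{lemma}
\begin{proof}
 On a cobordism choose disjoint arcs which join each inner link to the prescribed component of the outer one. Deleting neighbourhoods of these arcs gives a surface in $D^4$ of the same genus, bounded by $L$. Here we use that torus links are invertible.

 Conversely, take a surface bounded by $L$ and attach $n$ bands which turn the connected sum into a split union. This does not change the genus. Attaching $3$-handles to $D^4$ along the splitting spheres gives a cobordism.

 For the last claim, place the cobordism in $X_0$ and cap it with the disks of the model curves. The components of $D_\infty$ and of the clusters generate $H_2(X)$, and the intersection numbers with them are those of $A$.
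\end{proof}

\subsection{Holomorphic curves}
Let $\kappa=-3H+\sum E_a$ be the canonical class of $X$, where the sum runs over all the exceptional classes. For $Y\in H_2(X)$ we put
\[
 I(Y)=\frac{Y^2-\kappa\cdot Y}2\:,\qquad p(Y)=\frac{Y^2+\kappa\cdot Y}2+1\:,
\]
so that $I(Y)+p(Y)=Y^2+1$. We also put
\[ \mathcal Y=\{Y\in H_2(X)\:|\:I(Y)\geq0,\ Y\cdot H\geq0\}\:. \]
If $Y=bH-\sum b_aE_a$ then $2I(Y)=b(b+3)-\sum b_a(b_a+1)$. Hence $I(Y)\geq0$ implies $b\geq0$ or $b\leq-3$. In the second case $\kappa-Y\in\mathcal Y$.

Fix a K\"ahler form $\omega$ on $X$. Let $J$ be generic among the $\omega$-compatible almost complex structures that agree with the complex structure along $D$. A \emph{curve} is an irreducible, somewhere injective $J$-holomorphic curve. A class is \emph{effective} if it is a sum of curves, possibly empty, and it is \emph{nef} if it pairs non-negatively with every curve. We use four standard facts; see \cite{MS} and \cite[Section 2]{MO}.

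\begin{enumerate}[(H1)]
 \item Distinct curves have non-negative intersection number, which is zero only if they are disjoint. An embedded curve not in $D$ becomes positive after an arbitrarily small isotopy. Every curve $C$ has genus at most $p(C)$, with equality exactly when it is embedded.
 \item If $Y\in\mathcal Y$ then through any $I(Y)$ points there passes a sum of curves in the class $Y$. This follows from the wall-crossing formula \cite{KM2,LiLiu} and Taubes' theorem \cite{Taubes}, because $(\kappa-Y)\cdot H<0$ and so $\kappa-Y$ is not effective.
 \item A curve $C$ not in $D$ is regular and has $I(C)\geq0$. It contains at most $I(C)$ points of a generic finite set, and if it contains exactly $I(C)$ of them then it is embedded.
 \item If $B^2>0$ and $B\cdot H>0$, and $Y\neq0$ is effective with $Y^2\geq0$, then $B\cdot Y>0$. This is the light cone lemma, since $H$ is nef.
\end{enumerate}
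If $C$ is a curve of negative square not in $D$, then $I(C)\geq0$ and $p(C)\geq0$ force $C^2=\kappa\cdot C=-1$. So every curve of negative square is an embedded $(-1)$-sphere or a $(-2)$-curve of $D$.

The next lemma is essentially due to Biran \cite{Biran} and McDuff and Opshtein \cite{MO}. We include the short proof.

\begin{lemma}
 \label{lemma:nef}
 Suppose that $P$ is nef, $P^2>0$ and $I(P)\geq0$. Then $P$ is represented by an embedded curve not in $D$.
\end{lemma}
\begin{proof}
 By (H2) there is a sum of curves in the class $P$ through $I(P)$ generic points. Write it as $M+N$, where $M=\sum n_\alpha M_\alpha$ collects the curves of non-negative square and $N$ the others. The points lie on $M$, so $I(P)\leq\sum I(M_\alpha)$ by (H3). On the other hand
 \[
 \begin{aligned}
  I(P)&=I(M)+\tfrac12\big(P\cdot N+M\cdot N-\kappa\cdot N\big)\:,\\
  I(M)&=\sum_\alpha n_\alpha I(M_\alpha)+\sum_\alpha\binom{n_\alpha}2M_\alpha^2+\sum_{\alpha<\beta}n_\alpha n_\beta\,M_\alpha\cdot M_\beta\:.
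 \end{aligned}
 \]
 The numbers $P\cdot N$, $M\cdot N$, $-\kappa\cdot N$ and all the terms in the second line are non-negative. Hence equality holds throughout.

 In particular $P\cdot N=M\cdot N=0$, so $N^2=0$, and $N=0$ by (H4). The $M_\alpha$ are pairwise disjoint. One of them has positive square, and therefore multiplicity one. By (H4) there is no other. This curve passes through $I(P)$ generic points, so it is not the line in $D$, and it is embedded by (H3).
\end{proof}

\section{The defect in homology}
\label{section:defect}
\subsection{Definitions}
For $B\in H_2(X)$ we define
\[ \Delta(B)=\sup_{Y\in\mathcal Y}\,(-B\cdot Y)\:. \]
Since $0\in\mathcal Y$ this is non-negative. By (H2) it vanishes when $B$ is nef.

\begin{prop}
 \label{prop:numbers}
 We have $p(A)=\tau(L)+1-|L|$ and $\Delta(A)=\Delta$. Moreover $p(A)+\Delta(A)=g$.
\end{prop}
\begin{proof}
 A direct computation shows that $p(A)$ is the sum of the first two terms in Equation \eqref{genus}.

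 We use the following facts from \cite{Cavallo}. The invariant $\tau$ is additive under connected sum and $\tau(T_{d,ld})=ld(d-1)/2$. A band that merges two components does not increase $\tau$, and a band that splits a component increases it by at most one. Now $m-1$ splitting bands lead from $T^*_{m,km+1}$ to $T^*_{m,km}$, and $m-1$ merging bands lead from there to $T^*_{m,km-1}$. The two resulting inequalities give
 \[ \tau(T^*_{m,km})=-\tfrac12(m-1)(km-2)\:. \]
 As $|L|=d+\sum(m_i-1)$, the first claim follows.

 To compute $\Delta(A)$ write $Y=bH-\sum b_aE_a$. We may assume that all $b_a\geq0$, and that $b_a=0$ on the spare clusters. Sort the pairs $(x,y)\in\Z_{\geq0}^2$ with $x+ky<s$ by the residue of $x$ modulo $k$. Their number is then seen to be the minimum of $\sum_{a=1}^kb_a(b_a+1)/2$ subject to $\sum b_a=s$. Therefore
 \[ c_j(m,km)=m\cdot\max\Big\{b_1+\dots+b_k\:\Big|\:\sum_a\frac{b_a(b_a+1)}2\leq j\Big\}\:. \]
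 Also $c_j(d,d)=d\cdot\min\{b\geq0\:|\:b(b+3)/2\geq j\}$. This gives $\Delta(A)=\Delta$ for $l=1$.

 For $l=2$ let $b-x$ and $b-y$ be the two coefficients of $Y$ on the cluster at infinity. The inequality $I(Y)\geq0$ forces $x,y\geq0$. Put $z=b-x-y$. Then $H$ and this cluster contribute $d(x+y)$ to $A\cdot Y$, and they contribute $xy+x+y-z(z-1)/2$ to $I(Y)$. So we may take $z=0$. The largest value of $(x+1)(y+1)$ with $x+y=s$ is $\lfloor(s+2)^2/4\rfloor$, which is the number of pairs $(x',y')\in\Z_{\geq0}^2$ with $x'+2y'\leq s$. Hence
 \[ c_j(d,2d)=d\cdot\min\{x+y\:|\:x,y\geq0,\ xy+x+y\geq j\} \]
 and again $\Delta(A)=\Delta$.
\end{proof}

\subsection{Negative curves}
We call $B\in H_2(X)$ \emph{admissible} if $B^2>0$, $B\cdot H>0$ and $B\cdot C\geq0$ for every component $C$ of $D$, with equality when $C^2=-2$. The class $A$ is admissible.

\begin{lemma}
 \label{lemma:negative}
 Let $B$ be admissible and let $S$ be a curve with $B\cdot S=-\delta<0$.
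 \begin{enumerate}[i)]
  \item $S$ is an embedded $(-1)$-sphere, it is not in $D$, and $S\cdot H>0$.
  \item Either $S$ misses all the $(-2)$-curves, or it meets exactly one of them, once, and this curve is an end of its chain.
  \item Suppose that $Y$ is a sum of curves, each orthogonal to $B$, and that $Y^2=-1$. Then $S$ misses these curves.
 \end{enumerate}
\end{lemma}
\begin{proof}
 The curve $S$ is not in $D$ by admissibility, and $S^2<0$ by (H4). So it is a $(-1)$-sphere. We have $S\cdot E_a\geq0$ for every $a$. If $S\cdot H=0$ then $-S$ would be a sum of classes $E_a$, contradicting $\omega(S)>0$.

 Let $C,C',C''$ be distinct $(-2)$-curves. If $S\cdot C\geq2$, consider $S+C$. If $S$ meets $C$ and $C'$, consider $2S+C+C'$. If $S$ meets $C$, and $C$ meets $C'$ and $C''$, consider $2S+2C+C'+C''$. In each case we get an effective class of non-negative square which pairs negatively with $B$, against (H4). This proves ii). For iii), if $S$ met one of the curves then $S+Y$ would be such a class.
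\end{proof}

Let $Z$ be the union of $S$ with the maximal chain of $(-2)$-curves that it meets, if there is one. We number the components of $Z$ consecutively as $S,C_1,\dots,C_{r-1}$. Then $r$ is the length of some cluster, or $r=1$. We put
\[ S_i=S+C_1+\dots+C_{i-1}\quad(1\leq i\leq r)\:,\qquad U=S_1+\dots+S_r\:. \]
The $S_i$ are pairwise orthogonal, with $S_i^2=\kappa\cdot S_i=-1$ and $B\cdot S_i=-\delta$. Moreover $U\cdot S=-1$, and $U\cdot C=0$ for every $(-2)$-curve $C$.

\begin{lemma}
 \label{lemma:step}
 In this situation take a spare cluster of length $r$ whose components are orthogonal to $B$. Let $V=E_1+\dots+E_r$ be its class and put
 \[ B'=B-\delta(U+V)\:. \]
 Then this cluster misses $Z$, and the following hold.
 \begin{enumerate}[i)]
  \item An orientation-preserving diffeomorphism of $X$ takes $B$ to $B'$.
  \item $B'$ is admissible and orthogonal to the components of $Z$, and $B'\cdot H<B\cdot H$.
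  \item $p(B')=p(B)+r\delta$ and $\Delta(B')=\Delta(B)-r\delta$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 The cluster is the support of $E_1$. It misses $S$ by Lemma \ref{lemma:negative} iii), and hence it misses $Z$.

 i) The classes $S_i$ and $E_i$ are represented by disjoint embedded spheres, obtained by smoothing subchains. So $\alpha_i=S_i+E_i$ is represented by an embedded sphere of square $-2$. The reflection $Y\mapsto Y+(Y\cdot\alpha_i)\alpha_i$ is then induced by an orientation-preserving diffeomorphism \cite{FM}. The $\alpha_i$ are pairwise orthogonal, and the product $\phi$ of these $r$ reflections takes $B$ to $B'$.

 ii) The reflections preserve the forward cone, so $B'^2>0$ and $B'\cdot H>0$. The degree drops because $U\cdot H>0$. The class $B'$ is orthogonal to $S$ and to all the $(-2)$-curves.

 Let $G$ be a $(-1)$-curve of $D$. If it lies in the spare cluster then $B'\cdot G=\delta$. If it does not, and it misses $Z$, then $B'\cdot G=B\cdot G$. If it meets $Z$ then $(G+S_r)^2\geq0$, so $B'\cdot G=B'\cdot(G+S_r)>0$ by (H4).

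 iii) The first formula holds because $B'^2=B^2$ and $\kappa\cdot(U+V)=-2r$. For the second we use the involution $Y\mapsto Y'=\phi(Y)+U+V$ of $H_2(X)$. It satisfies $2Y'-\kappa=\phi(2Y-\kappa)$, so $I(Y')=I(Y)$. It also satisfies
 \[ B'\cdot Y'=B\cdot Y+B'\cdot(U+V)=B\cdot Y+r\delta\:. \]
 So it is enough to show that it preserves $\mathcal Y$.

 Put $Q=H+(H\cdot S)U$. This class is effective, it is orthogonal to the components of $Z$, and $Q\cdot H>0$. Hence it is nef. Also $\kappa\cdot Q<0$ and $Q\cdot\alpha_i=0$. Suppose that $I(Y)\geq0$. If $Y\in\mathcal Y$ then $Y$ is effective and $Y\cdot Q\geq0$. Otherwise $\kappa-Y$ is effective and $Y\cdot Q\leq\kappa\cdot Q<0$. Thus $\mathcal Y$ is defined by $I(Y)\geq0$ and $Y\cdot Q\geq0$. Since $Y'\cdot Q=Y\cdot Q$, we are done.
\end{proof}

\subsection{The reduction}
We apply Lemma \ref{lemma:step} to $A$ and repeat as long as the class is not nef, using a new spare cluster each time. We write $Z_j,U_j,V_j,r_j,\delta_j$ for the data of the $j$-th step.

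\begin{prop}
 \label{prop:reduction}
 The process stops after $s<ld$ steps at a nef class
 \[ P=A-\sum_{j=1}^s\delta_j(U_j+V_j)\:. \]
 \begin{enumerate}[i)]
  \item The chains $Z_j$ are pairwise disjoint, and $P$ is orthogonal to their components.
  \item $Z_j$ misses every spare cluster that was not used before the $j$-th step.
  \item An orientation-preserving diffeomorphism of $X$ takes $A$ to $P$, and $P^2=v$.
  \item $\Delta=\sum r_j\delta_j$ and $p(P)=g$.
 \end{enumerate}
\end{prop}
\begin{proof}
 Suppose by induction that the current class $B$ is orthogonal to the components of the earlier chains $Z_i$ and of the unused spare clusters. Each of these configurations is the support of an effective class of square $-1$. By Lemma \ref{lemma:negative} iii) the new curve $S$ misses all of them.

 The $(-2)$-chain met by $S$ therefore belongs to none of them. It cannot meet the $(-1)$-curve of an earlier $Z_i$ either, since it would then be part of $Z_i$. So the new chain $Z$ misses them all. The spare cluster used at this step misses the earlier $Z_i$ by induction. Hence the new class $B'$ again satisfies the inductive hypothesis.

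 The degree starts at $A\cdot H=ld$, drops at each step and stays positive. So there are enough spare clusters and the process stops. This proves i), ii) and iii). Finally $\Delta(P)=0$, so iv) follows from Lemma \ref{lemma:step} iii) and Proposition \ref{prop:numbers}.
\end{proof}

\section{Cobordisms}
\label{section:cobordism}
\subsection{A lower bound for the slice genus}
\begin{prop}
 \label{prop:lower}
 A closed, connected, smoothly embedded surface in $X$ in the class $A$ has genus at least $g$.
\end{prop}
\begin{proof}
 Let $h$ be its genus. By Proposition \ref{prop:reduction} the class $P$ also has a representative of genus $h$. Take $t$ parallel copies of it, any two of which meet in $v$ positive points, and resolve the intersections. We get a connected surface in the class $tP$ with
 \[ -\chi=t(2h-2)+t(t-1)v\:. \]
 For large $t$ we have $I(tP)\geq0$. By Lemma \ref{lemma:nef} the class $tP$ is then represented by a connected symplectic surface, which has $-\chi=t^2v+t\,\kappa\cdot P$. Such a surface minimizes the genus in its class \cite{OSThom}. Hence $2h-2\geq v+\kappa\cdot P$, that is $h\geq p(P)=g$.
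\end{proof}

\subsection{Negative singular points}
The class $\delta U$ has negative square, and we cannot represent it by distinct holomorphic curves. The next lemma concentrates the failure at a single point.

\begin{lemma}
 \label{lemma:pencil}
 Let $Z$, $U$ and $r$ be as in Lemma \ref{lemma:step} and let $\delta\geq1$. Every neighbourhood of $Z$ contains $\delta$ positive embedded spheres in the class $U$, which are disjoint apart from one common point $x\notin D$. The link of their union at $x$ is $T^*_{\delta,r\delta}$, with the orientation of all components reversed.
\end{lemma}
\begin{proof}
 By (H1) we can perturb $S$ to be positive. We identify a neighbourhood of $Z$ with a plumbing of holomorphic disk bundles. We do this so that the components of $D$ not in $Z$ meet it in positively oriented fibres, away from the double points of $Z$. We call these the marked fibres.

 Let $\sigma_0$ be the canonical section of the line bundle associated with the divisor
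 \[ U=rS+(r-1)C_1+\dots+C_{r-1}\:. \]
 This bundle has degree $0$ on each $C_i$ and degree $-1$ on $S$. So it has a smooth section $\sigma_1$ with a single zero on $Z$, at a point $x\in S\setminus D$. We can arrange that $\sigma_1$ is holomorphic near the double points and the marked fibres. We can also arrange that near $x$, in coordinates with $S=\{w=0\}$, we have $\sigma_0=w^r$ and $\sigma_1=\bar z$.

 For small $\epsilon>0$ the set $U_\epsilon=\{\sigma_0=\epsilon\sigma_1\}$ is a closed oriented surface in the class $U$. It is made of the following pieces.
 \begin{enumerate}[i)]
  \item Near each double point of $Z$, an annulus $z^aw^{a-1}=\epsilon$.
  \item Over the rest of $C_i$, an unbranched cover of degree $r-i$. This is an annulus for $i<r-1$ and a disk for $i=r-1$.
  \item Over the rest of $S$, a cover of degree $r$ with the single branch point $w^r=\epsilon\bar z$. This is a disk if $r>1$, and it is the whole of $U_\epsilon$ if $r=1$.
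 \end{enumerate}
 Hence $U_\epsilon$ is an embedded sphere. It misses the $C_i$, because $\sigma_1$ does not vanish there. On a marked fibre its equation has the form $w^a=\epsilon$, so it meets the fibre transversally and positively.

 Two spheres $U_\epsilon$ meet only where $\sigma_0=\sigma_1=0$, that is at $x$. We take $\delta$ distinct small values $\epsilon_1,\dots,\epsilon_\delta$. The map $(z,w)\mapsto(\bar z,w)$ takes the germ of the union to the complex germ $\prod(w^r-\epsilon_az)=0$, whose link is $T_{\delta,r\delta}$. This map reverses the ambient orientation and preserves the coorientation of the branches. So it reverses the orientation of the branches too.
\end{proof}

\subsection{Proof of Theorem \ref{teo:main}}
We know from Proposition \ref{prop:reduction} that $\Delta$ is finite, and from Proposition \ref{prop:numbers} that $g=\tau(L)+1-|L|+\Delta$. Lemma \ref{lemma:links} and Proposition \ref{prop:lower} give $g_4(L)\geq g$. It remains to construct a cobordism of genus $g$ when $g\leq v+1$.

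In this case $I(P)=v+1-g\geq0$. By Lemma \ref{lemma:nef} the class $P$ is represented by an embedded curve $\Sigma$ not in $D$, of genus $p(P)=g$. It misses every $Z_j$, because $P$ is orthogonal to the components of $Z_j$. We perturb $\Sigma$ slightly to make it positive.

Next we apply Lemma \ref{lemma:pencil} in small disjoint neighbourhoods of the $Z_j$. For each $j$ we get a union $W_j$ of $\delta_j$ spheres through a point $x_j$. The surface
\[ \widehat\Sigma=\Sigma\sqcup W_1\sqcup\dots\sqcup W_s \]
is positive, it is embedded away from the points $x_j$, and its class is
\[ P+\sum_j\delta_jU_j=A-\sum_j\delta_jV_j\:. \]

Let $F_0$ be the part of $\widehat\Sigma$ in $X_0$, with small balls around the $x_j$ removed. By Subsection \ref{subsection:links} it has the boundary required of a cobordism, together with two extra links for each $j$. One is $T_{\delta_j,r_j\delta_j}$, on the sphere around the spare cluster used at step $j$. The other is its reversed mirror, on the sphere around $x_j$.

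We join these two spheres by an arc in the complement of $F_0$, choosing the arcs for different $j$ to be disjoint. The two deleted balls and a neighbourhood of the arc form a single ball. On its boundary we see the split union of a link and its reversed mirror. This bounds $\delta_j$ disjoint annuli in the ball, each joining a component to its mirror: put the link in the interior of $D^3$ and take the product with an interval. We glue in these balls with their annuli, and we fill the spheres around the unused spare clusters with empty balls. The result is an embedded oriented surface $F$ with the boundary required of a cobordism.

Finally we determine the topology of $F$. It is obtained from punctured copies of $\Sigma$ and of the spheres in the $W_j$ by attaching one annulus for each sphere. The annulus of a sphere in $W_j$ joins it to a component that meets the spare cluster used at step $j$. By Proposition \ref{prop:reduction} ii), that component is $\Sigma$ or a sphere in some $W_{j'}$ with $j'>j$. So the annuli are the edges of a tree rooted at $\Sigma$. Hence $F$ is connected and has the genus of $\Sigma$, which is $g$. By Lemma \ref{lemma:links} we conclude that $g_4(L)=g$. \qed

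\section{Applications}
\label{section:application}
\subsection{Computation for some specific links}
\begin{proof}[Proof of Proposition \ref{prop:condition}]
 Suppose that $N=\sum k_i+2(l-1)\leq9$. Consider the classes $S_i$ of all the steps of the reduction, together with the classes $E_a$ of the unused spare clusters. By Proposition \ref{prop:reduction} they are pairwise orthogonal and orthogonal to $P$. Each has square $-1$ and pairs with $\kappa$ to give $-1$. There are as many of them as there are blow-ups in all the spare clusters.

 Let $\kappa_0$ be $\kappa$ minus their sum. Then $\kappa_0^2=9-N\geq0$ and $-\kappa_0\cdot H\geq3$. The light cone lemma gives $-\kappa\cdot P=-\kappa_0\cdot P>0$. Hence $v+1-g=I(P)>0$.

 If we multiply $d$ and the $m_i$ by $t$, then $v$ becomes $t^2v$ and $\Delta$ becomes $t\Delta$. So $g$ becomes $t^2v/2+O(t)$, which is at most $t^2v+1$ for large $t$.
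\end{proof}

Corollary \ref{cor:two} follows. If $d^2>2m^2$ we apply Theorem \ref{teo:main} with $l=1$. Otherwise we apply it with $l=2$ to the mirror link $T_{m,2m}\#T^*_{d,d}$.

For example, the maximum of $c_j(2,4)-c_j(3,3)$ is $1$, attained at $j=2$. The maximum of $c_j(7,14)-c_j(10,10)$ is $6$, attained at $j=20$. So for every $t\geq1$ we have
\[ g_4\big(T_{3t,3t}\#T^*_{2t,4t}\big)=\frac{(t-1)(t-2)}2\:,\qquad g_4\big(T_{10t,10t}\#T^*_{7t,14t}\big)=(t-1)^2\:. \]
These values exceed the left hand side of \eqref{bound} by $t$ and $6t$. In the second case the reduction has two steps, with $(r_1,\delta_1)=(1,4t)$ and $(r_2,\delta_2)=(2,t)$.

\subsection{Singular surfaces in the projective plane}
\begin{proof}[Proof of Theorem \ref{teo:thom}]
 Take such a surface and move its singular points to the centres of the main clusters, keeping it away from the spare ones. We replace each cone with the $m_i$ disks of the model curve. This gives an embedded surface in $X$ of the same genus in the class $A$. Its genus is at least $g$ by Proposition \ref{prop:lower}.

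 Conversely, take the cobordism $F$ of Section \ref{section:cobordism}. We cone off its inner links, and we cap $T_{d,d}$ with $d$ disks normal to the line at infinity.
\end{proof}
A complex or symplectic curve with these singular points and connected normalization would have genus $g-\Delta$ by adjunction. So no such curve exists when $\Delta>0$.

\subsection{Torus knots}
\begin{proof}[Proof of Proposition \ref{prop:knots}]
 For large $t$, Theorem \ref{teo:main} and Proposition \ref{prop:condition} give a cobordism of genus $p(tA)+t\Delta$ for the data $(td;tm_1,\dots,tm_n)$. We attach $td-1$ bands to turn its outer boundary into $T_{td,ltd+1}$, and $tm_i-1$ bands to turn its $i$-th inner boundary into $T_{tm_i,tk_im_i-1}$. Each band raises the genus by one, and
 \[ p(tA)+(td-1)+\sum_i(tm_i-1)=\tau(K_t)\:. \]
 Deleting arcs as in Lemma \ref{lemma:links} gives $g_4(K_t)\leq\tau(K_t)+t\Delta$.

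 For the lower bound we follow \cite{BCG}. Let $\mathcal V_a(K)$, for $a\geq0$, be the usual Heegaard Floer concordance invariants, so that $\nu^+(K)$ is the least $a$ with $\mathcal V_a(K)=0$. They satisfy $\mathcal V_{a+b}(K\#K')\leq\mathcal V_a(K)+\mathcal V_b(K')$ \cite{BCG}. Moreover $\mathcal V_a(T_{p,q})$ is the number of elements of the semigroup $\langle p,q\rangle$ that are smaller than $g_4(T_{p,q})-a$ \cite{BL1}.

 Choose $j_1,\dots,j_n$ attaining $\Delta$ and put $j=\sum j_i$. Write $R=T_{td,ltd+1}$ and $R_i=T_{tm_i,tk_im_i-1}$, and put
 \[ a_i=g_4(R_i)-c_{j_i}(tm_i,tk_im_i-1)\:. \]
 For large $t$ we have $a_i\geq0$, and $\mathcal V_{a_i}(R_i)\leq j_i$. The knot $R$ is concordant to $K_t\#R_1\#\cdots\#R_n$. Hence $\mathcal V_a(R)\leq j$ for $a=\nu^+(K_t)+\sum a_i$.

 For large $t$ the numbers $c_0,\dots,c_j$ of the pair $(td,ltd+1)$ are distinct. So $g_4(R)-a\leq c_j(td,ltd+1)$, which means that
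 \[ \nu^+(K_t)\geq\tau(K_t)+\sum_ic_{j_i}(tm_i,tk_im_i-1)-c_j(td,ltd+1)\:. \]
 Changing $q$ by one changes $c_j(p,q)$ by at most $j$. Therefore the right hand side is at least $\tau(K_t)+t\Delta-2j$.
\end{proof}

\end{document}
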